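\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\dx}{\,\mathsf{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rel}{\bigl(1+\cO(k^{-2})\bigr)}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newcommand{\point}[1]{\par\smallskip\noindent$\bullet$ \ \emph{#1.}\ }

\begin{document}

\title[Band functions of trapping magnetic steps]{Band functions of trapping magnetic steps: an elementary proof of the asymptotics}
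\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the magnetic Laplacian in the plane with a field that takes constant values of opposite signs on two half-planes. Hislop, Popoff, Raymond and Sundqvist determined how its band functions approach the Landau levels, using the semiclassical theory of multiple wells and expansions of parabolic cylinder functions. We give a short proof that needs neither. The distance from a band function to its limit is read off a matrix of size one or two built from Hermite functions, and the error is controlled by one application of the Cauchy--Schwarz inequality. We also obtain a relative remainder $\cO(k^{-2})$ and correct a factor $\sqrt2$ in the two constants of the splitting case.
\end{abstract}

\maketitle

\section{Introduction and motivation}

This note concerns the magnetic Hamiltonian
\[
\mathcal{L}=D_x^2+(D_y-a(x))^2,\qquad
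a(x)=\begin{cases} b_1x, & x<0,\\ b_2x, & x\geq0,\end{cases}
\]
acting in $\sL^2(\R^2)$. Its magnetic field jumps from $b_1$ to $b_2$ across the line $x=0$. When the signs are opposite, classical particles wind along this line on snake orbits \cite{RP}, and one speaks of a \emph{trapping magnetic step}. If moreover $|b_1|\neq|b_2|$, symmetries and scaling reduce the problem to
\[
(b_1,b_2)=(-b,1),\qquad 0<b<1,
\]
which we assume throughout. In particular $0\leq a(x)\leq|x|$. Our purpose is to give a simple proof of the main theorem of \cite{HPRS}, which describes the band functions of $\mathcal L$.

\subsection{The fiber operators and their band functions}

\point{Fiber decomposition}
The Fourier transform in $y$ turns $\mathcal L$ into the direct integral over $k\in\R$ of the operators
\[
\gh(k)=D_x^2+V,\qquad V(x)=(k-a(x))^2 .
\]
Here $\gh(k)$ is the self-adjoint operator in $\sL^2(\R)$ associated with the form
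\[
\gq(\psi)=\int_\R|\psi'|^2+V|\psi|^2\dx x .
\]
Its min-max values $\lambda_1(k)\leq\lambda_2(k)\leq\cdots$ are the \emph{band functions}. For $k>0$, the potential has two parabolic wells, at $x=-k/b$ and $x=k$, separated by a barrier of height $k^2$ at $x=0$.

\point{State of the art}
Fields of constant sign go back to Iwatsuka \cite{Iwa}. The symmetric step $b=1$ reduces to Neumann and Dirichlet problems on a half-line \cite{DHS}, and the Dirichlet band functions are expanded for large $k$ in \cite{HPS}. For $0<b<1$, the first band function has a unique and non-degenerate minimum \cite{AK}.

The asymptotics of all the band functions for $0<b<1$ is due to Hislop, Popoff, Raymond and Sundqvist \cite{HPRS}, and we know of no other proof. They find the limits by Agmon estimates and the harmonic approximation. They then characterize the eigenvalues as zeros of a determinant of parabolic cylinder functions, and expand this determinant on four exponential scales. In two of the four terms the leading order cancels.

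The closest work in method is by Miranda and Popoff \cite{MP2}, which builds on \cite{MP1}. For positive continuous fields that are constant near $+\infty$, they use a Hermite function as a quasimode and obtain the leading term by first order perturbation theory. Their potential has a single well, and for piecewise constant fields they refer to \cite{HPRS}.

\subsection{Main result}

\begin{definition}
For $n\geq1$, let $E_n=2n-1$. The \emph{Landau levels} are the elements of $\mathfrak L=\{E_n\}_{n\geq1}\cup\{bE_n\}_{n\geq1}$, and the \emph{splitting set} is $\mathfrak S=\{E_n\}_{n\geq1}\cap\{bE_n\}_{n\geq1}$. We list the Landau levels as $\Lambda_1\leq\Lambda_2\leq\cdots$, writing each element of $\mathfrak S$ twice.
\end{definition}

\begin{theorem}\label{T:main}
For every $k\in\R$, the spectrum of $\gh(k)$ is discrete and consists of the simple eigenvalues $\lambda_p(k)$. For every $p\geq1$,
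\[
\lim_{k\to-\infty}\lambda_p(k)=+\infty,\qquad \lim_{k\to+\infty}\lambda_p(k)=\Lambda_p .
\]
In particular, the set of limits at $+\infty$ is $\mathfrak L$. Let $\lambda\in\mathfrak L$, and let $p$ be the first index with $\Lambda_p=\lambda$. The following holds as $k\to+\infty$.
\begin{enumerate}[(i)]
\item Non-splitting case. If $\lambda\notin\mathfrak S$, then $\lambda_p$ is the only band function tending to $\lambda$. When $\lambda=E_n$,
\[
\lambda_p(k)-\lambda=-\frac{2^{n-2}(1+b)}{(n-1)!\sqrt\pi}\,k^{2n-3}e^{-k^2}\rel,
\]
and when $\lambda=bE_n$,
\[
\lambda_p(k)-\lambda=-\frac{2^{n-2}b^{3/2-n}(1+b)}{(n-1)!\sqrt\pi}\,k^{2n-3}e^{-k^2/b}\rel .
\]
\item Splitting case. If $\lambda=E_n=bE_m\in\mathfrak S$, then exactly two band functions tend to $\lambda$, and
\begin{align*}
\lambda_p(k)-\lambda&=-\frac{2^{n-2}(1+b)}{(n-1)!\sqrt\pi}\,k^{2n-3}e^{-k^2}\rel,\\
\lambda_{p+1}(k)-\lambda&=\frac{2^{m+2}b^{3/2-m}}{(m-1)!(1+b)\sqrt\pi}\,k^{2m+1}e^{-k^2/b}\rel .
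\end{align*}
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.6]{HPRS}, with $\cO(k^{-2})$ in place of $o(1)$ and with the following correction.

\begin{remark}
In case (ii), the arXiv version of \cite{HPRS} prints $2^{n-3/2}$ and $2^{m+3/2}$ where we have $2^{n-2}$ and $2^{m+2}$. The printed values are incorrect, because of an arithmetic slip in \cite[Section 3.2.3]{HPRS}. The coefficient called $B(k)$ there receives a factor $\sqrt\pi/2$ from the term $T_2$ of the determinant and a factor $1/(2b)$ from the Taylor expansion of $1/\Gamma$. It should therefore contain $2^{-2}$, whereas $2^{-3/2}$ is written. With this change, the formulas $\eps^-\sim-B/A$ and $\eps^+\sim-D/B$ of that section give exactly our constants. Our proof does not depend on this comparison.
\end{remark}

\subsection{Comments on the method}

\point{The main estimate}
Let $\varphi$ be a Hermite function of energy $\lambda$ attached to one of the wells. We use it on the whole line, without cutoff, and set $r=(\gh(k)-\lambda)\varphi$. First order perturbation theory predicts the shift $\langle r,\varphi\rangle$, which has size $k^{-1}\varphi(0)^2$. For a step, $\|r\|^2$ has the same size, so the Kato--Temple inequality \cite{Kato} cannot confirm the prediction.

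However, $r$ is concentrated at the top of the barrier, where $V$ is close to $k^2$. Taking this into account gains a factor $k^{-2}$ in the error. When two wells resonate, the error in each matrix entry is bounded in terms of the two Hermite functions involved in that entry. This is why the argument also captures the second shift, which is exponentially smaller than the first.

\point{Sources of the ideas}
Taking $\langle r,\varphi\rangle$ as the leading term follows \cite{MP2}. The reduction to a finite matrix is modeled on the interaction matrix of Helffer and Sj\"ostrand \cite{HS}. Measuring a residual in a norm dual to the energy norm is a known way to sharpen the Kato--Temple inequality, see \cite{Gru}. The proof of Lemma~\ref{L:limits} is the standard localization argument, as in \cite{Sim}. What we add is the observation that these ideas, applied to uncut Hermite functions, give the whole theorem. No result of these papers is assumed. We use only the spectrum of the harmonic oscillator, the min-max principle and Parseval's identity.

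\section{The trapping step}

Since $V(x)\to+\infty$ as $|x|\to+\infty$, the operator $\gh(k)$ has compact resolvent. The Wronskian of two eigenfunctions with the same eigenvalue is constant and integrable, hence zero, so the eigenvalues are simple. For $k\leq0$ we have $V\geq k^2$, and thus $\lambda_p(k)\geq k^2\to+\infty$ as $k\to-\infty$.

From now on $k$ is large and positive, and all functions are real. Constants may depend on $b$ and on the levels under consideration, but not on $k$.

\begin{notation}
For $j=1,2$, let $\gh_j=D_x^2+V_j$ on $\R$, where $V_j(x)=(k-b_jx)^2$. Thus $V=V_1$ on $\R_-$ and $V=V_2$ on $\R_+$. With $\beta=|b_j|$, the eigenvalues of $\gh_j$ are the numbers $\beta E_n$, with normalized eigenfunctions
\[
\varphi_{j,n}(x)=\beta^{1/4}\,\Psi_n\Bigl(\frac{k-b_jx}{\sqrt\beta}\Bigr),
\]
where $\Psi_n$ is the $n$-th Hermite function (see Appendix~\ref{A}). We call $\varphi_{j,n}$ a \emph{Hermite state} of energy $\beta E_n$. It belongs to the domain of $\gh(k)$, and its \emph{residual} is
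\[
r=(\gh(k)-\beta E_n)\varphi_{j,n}=(V-V_j)\varphi_{j,n}.
\]
\end{notation}

The explicit computations that we need are gathered in the next lemma, which is proved in Appendix~\ref{A}.

\begin{lemma}\label{L:hermite}
Let $\varphi=\varphi_{j,n}$, with residual $r$, and let $\beta=|b_j|$. For large $k$ we have $\varphi(0)>0$ and
\begin{align}
\varphi(0)^2&=\frac{2^{n-1}\beta^{3/2-n}}{(n-1)!\sqrt\pi}\,k^{2n-2}e^{-k^2/\beta}\rel,\label{E:value}\\
\varphi'(0)&=\sgn(b_j)\,k\,\varphi(0)\rel,\label{E:slope}\\
\langle r,\varphi\rangle&=-\frac{1+b}{2k}\,\varphi(0)^2\rel,\label{E:diag}\\
\int_\R(1+x^2)\,r^2\dx x&=\cO\bigl(k^{-1}\varphi(0)^2\bigr).\label{E:res}
\end{align}
Moreover, the scalar product of two distinct Hermite states is $\cO(k^{-2})$.
\end{lemma}

\subsection{Limits at infinity}

\begin{lemma}\label{L:limits}
For every $p\geq1$, $\lambda_p(k)\to\Lambda_p$ as $k\to+\infty$.
\end{lemma}

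\begin{proof}
Take distinct Hermite states $u_1,\dots,u_p$ of energies $\Lambda_1,\dots,\Lambda_p$. By Lemma~\ref{L:hermite}, $\langle u_i,u_\ell\rangle\to\delta_{i\ell}$ and $\|(\gh(k)-\Lambda_i)u_i\|\to0$. The min-max principle, applied to their span, gives $\limsup\lambda_p(k)\leq\Lambda_p$.

For the lower bound, fix a smooth function $\theta$ equal to $0$ on $(-\infty,-1]$ and to $\pi/2$ on $[1,+\infty)$, and set $\chi_1=\cos\theta$, $\chi_2=\sin\theta$. Then
\[
\gq(\psi)=\sum_{j=1}^2\int_\R|(\chi_j\psi)'|^2+(V-\theta'^2)|\chi_j\psi|^2\dx x .
\]
On the support of $\chi_j$, the functions $V-\theta'^2$ and $V_j$ agree outside $[-1,1]$. On $[-1,1]$, both are $k^2+\cO(k)$. So $\gq(\psi)$ is at least $1-C/k$ times the quadratic form of $\gh_1\oplus\gh_2$ evaluated at $(\chi_1\psi,\chi_2\psi)$. The map $\psi\mapsto(\chi_1\psi,\chi_2\psi)$ is an isometry, and the eigenvalues of $\gh_1\oplus\gh_2$ are the $\Lambda_p$. The min-max principle now gives $\lambda_p(k)\geq(1-C/k)\Lambda_p$.
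\end{proof}

\subsection{Rate of convergence, with and without splitting}

Fix $\lambda\in\mathfrak L$. The set $I=\{p:\Lambda_p=\lambda\}$ has $d$ elements, where $d=2$ if $\lambda\in\mathfrak S$ and $d=1$ otherwise. By Lemma~\ref{L:limits}, the band functions tending to $\lambda$ are exactly those with index in $I$. We write
\[
\eps_p=\lambda_p(k)-\lambda\qquad(p\geq1),
\]
and we denote by $u_1,\dots,u_d$ the Hermite states of energy $\lambda$ and by $r_1,\dots,r_d$ their residuals.

\subsubsection{Matrix characterization of the eigenvalues}

\begin{proposition}\label{P:matrix}
There is a real symmetric $d\times d$ matrix $M$ with entries
\begin{equation}\label{E:M}
M_{i\ell}=\langle r_i,u_\ell\rangle+\cO\bigl(k^{-3}u_i(0)u_\ell(0)\bigr)
\end{equation}
whose eigenvalues, in increasing order, are $\eps_p\rel$, $p\in I$.
\end{proposition}

\begin{proof}
Let $(\psi_p)$ be an orthonormal basis with $\gh(k)\psi_p=\lambda_p(k)\psi_p$, and put $c_{ip}=\langle u_i,\psi_p\rangle$. Then $\langle r_i,\psi_p\rangle=\eps_pc_{ip}$, so Parseval's identity gives
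\begin{equation}\label{E:parseval}
\langle r_i,u_\ell\rangle=\sum_{p\geq1}\eps_pc_{ip}c_{\ell p},\qquad
\langle u_i,u_\ell\rangle=\sum_{p\geq1}c_{ip}c_{\ell p}.
\end{equation}
We first show that the indices outside $I$ contribute little, in the sense that
\begin{equation}\label{E:tail}
S_i:=\sum_{p\notin I}|\eps_p|\,c_{ip}^2=\cO\bigl(k^{-3}u_i(0)^2\bigr).
\end{equation}
The sum is finite because $u_i$ lies in the domain of $\gh(k)$. Lemma~\ref{L:limits}, applied to the indices adjacent to $I$, shows that $|\eps_p|$ is bounded below by a positive constant, uniformly in $p\notin I$ and in large $k$. Hence
\begin{equation}\label{E:gap}
1+\lambda_p(k)\leq C|\eps_p|\qquad(p\notin I).
\end{equation}
Let $w=\sum_{p\notin I}\sgn(\eps_p)c_{ip}\psi_p$, so that $S_i=\langle r_i,w\rangle$. Since $k\leq\sqrt V+|x|$, we have $k^2\leq(1+V)(1+x^2)$. Therefore
\[
k^2\int_\R\frac{w^2}{1+x^2}\dx x\leq\|w\|^2+\gq(w)=\sum_{p\notin I}(1+\lambda_p(k))\,c_{ip}^2\leq CS_i .
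\]
By the Cauchy--Schwarz inequality,
\[
S_i^2=\langle r_i,w\rangle^2\leq Ck^{-2}S_i\int_\R(1+x^2)\,r_i^2\dx x,
\]
and \eqref{E:tail} follows from \eqref{E:res}.

Now let $M$ and $G$ be the matrices obtained by restricting the two sums in \eqref{E:parseval} to $p\in I$. By the Cauchy--Schwarz inequality and \eqref{E:gap}, the omitted terms add up to $\cO(\sqrt{S_iS_\ell})$ in both cases. This proves \eqref{E:M} and, with Lemma~\ref{L:hermite}, that $G=\mathrm{Id}+\cO(k^{-2})$.

It remains to compare eigenvalues. This is a special case of Ostrowski's theorem on congruent matrices \cite{Ost}, which we check directly. Let $T$ be the square matrix $(c_{ip})_{i\leq d,\,p\in I}$ and let $\mathcal E=\operatorname{diag}(\eps_p)_{p\in I}$. Then $G=TT^{\mathsf T}$, so $T$ is invertible, and $M=T\mathcal ET^{\mathsf T}$. If $\rho$ is the Rayleigh quotient of $\mathcal E$ at $T^{\mathsf T}\xi$, that of $M$ at $\xi$ is $\rho\,\langle G\xi,\xi\rangle/|\xi|^2$. It thus lies between $\rho-Ck^{-2}|\rho|$ and $\rho+Ck^{-2}|\rho|$, and both bounds are increasing functions of $\rho$. Taking the minimum and the maximum over $\xi\neq0$ gives the claim, since $d\leq2$.
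\end{proof}

\subsubsection{The non-splitting case}

Here $I=\{p\}$. Proposition~\ref{P:matrix} and \eqref{E:diag} give
\[
\eps_p=-\frac{1+b}{2k}\,u_1(0)^2\rel .
\]
Inserting \eqref{E:value}, with $\beta=1$ if $\lambda=E_n$ and $\beta=b$ if $\lambda=bE_n$, we obtain Theorem~\ref{T:main}\,(i).

\subsubsection{The splitting case}

Here $I=\{p,p+1\}$ and $\lambda=bE_m=E_n$. We take $u_1=\varphi_{1,m}$ and $u_2=\varphi_{2,n}$. The residual $r_2$ vanishes on $\R_+$. On $\R_-$ we have $r_2=-u_2''+(V_1-\lambda)u_2$ and $(V_1-\lambda)u_1=u_1''$. Hence, by \eqref{E:slope},
\begin{align*}
\langle r_2,u_1\rangle&=\int_{-\infty}^0(u_1''u_2-u_1u_2'')\dx x=u_1'(0)u_2(0)-u_1(0)u_2'(0)\\
&=-2k\,u_1(0)u_2(0)\rel .
\end{align*}
Together with \eqref{E:diag} and \eqref{E:M}, this shows that, up to a factor $1+\cO(k^{-2})$ in each entry, $M$ equals
\[
-\begin{pmatrix}
\frac{1+b}{2k}\,u_1(0)^2 & 2k\,u_1(0)u_2(0)\\[3pt]
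2k\,u_1(0)u_2(0) & \frac{1+b}{2k}\,u_2(0)^2
\end{pmatrix}.
\]
Since $b<1$, the ratio $u_1(0)/u_2(0)$ is exponentially small by \eqref{E:value}. Thus
\begin{align*}
\tr M&=-\frac{1+b}{2k}\,u_2(0)^2\rel,\\
\det M&=-4k^2u_1(0)^2u_2(0)^2\rel,
\end{align*}
and $\det M/(\tr M)^2$ is exponentially small. Up to factors $1+\cO(k^{-2})$, the eigenvalues of $M$ are therefore $\tr M<0$ and $\det M/\tr M>0$. By Proposition~\ref{P:matrix},
\[
\eps_p=-\frac{1+b}{2k}\,u_2(0)^2\rel,\qquad
\eps_{p+1}=\frac{8k^3}{1+b}\,u_1(0)^2\rel .
\]
Inserting \eqref{E:value} gives Theorem~\ref{T:main}\,(ii) and completes the proof of the theorem.\qed

\appendix

\section{Hermite functions}\label{A}

The normalized eigenfunction of $D_t^2+t^2$ with eigenvalue $E_n$ is
\[
\Psi_n(t)=\gamma_nP_n(t)e^{-t^2/2},\qquad \gamma_n=\Bigl(\frac{2^{n-1}}{(n-1)!\sqrt\pi}\Bigr)^{1/2},
\]
where $P_n$ is a monic polynomial of degree $n-1$, which is even or odd.

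\begin{proof}[Proof of Lemma~\ref{L:hermite}]
As $t\to+\infty$, we have $P_n(t)=t^{n-1}(1+\cO(t^{-2}))$ and $\Psi_n'(t)/\Psi_n(t)=-t+\cO(t^{-1})$. Taking $t=k/\sqrt\beta$ gives $\varphi(0)>0$, \eqref{E:value} and \eqref{E:slope}.

The residual vanishes on the half-line containing the well $k/b_j$. We parametrize the other half-line by $x=-\sgn(b_j)s/k$, $s\geq0$. On it, with $\beta'=1+b-\beta$,
\begin{align*}
V-V_j&=(k-\beta's/k)^2-(k+\beta s/k)^2=-2(1+b)s+\cO(k^{-2}s^2),\\
\frac{\varphi(x)}{\varphi(0)}&=\frac{P_n(t+\sqrt\beta\,s/k)}{P_n(t)}\;e^{-\beta s^2/(2k^2)}\;e^{-s}.
\end{align*}
By Taylor's formula and $P_n^{(\ell)}(t)/P_n(t)=\cO(k^{-\ell})$, the quotient of polynomials is $1+\cO(k^{-2}(1+s)^{n-1})$. The next factor is $1+\cO(k^{-2}s^2)$. Hence, uniformly in $s\geq0$,
\begin{align*}
\varphi(x)&=\varphi(0)\bigl(e^{-s}+\cO(k^{-2}e^{-s/2})\bigr),\\
r(x)&=-2(1+b)\,\varphi(0)\bigl(se^{-s}+\cO(k^{-2}e^{-s/2})\bigr).
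\end{align*}
Since $|\mathsf{d}x|=\mathsf{d}s/k$ and $\int_0^\infty se^{-2s}\dx s=\frac14$, integration gives \eqref{E:diag} and \eqref{E:res}.

Finally, distinct Hermite states with the same $j$ are orthogonal. The last display shows that $\varphi_{1,m}$ has exponentially small norm in $\sL^2(\R_+)$ and $\varphi_{2,n}$ in $\sL^2(\R_-)$, so $\langle\varphi_{1,m},\varphi_{2,n}\rangle$ is exponentially small.
\end{proof}

\end{document}
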